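\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sph}[1]{\mathbb{S}^{#1}}
\newcommand{\RP}{\mathbb{RP}^{\infty}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\pto}{\to_{*}}
\newcommand{\Hc}{H_{\mathrm{cell}}}
\newcommand{\EM}{\widetilde{H}}
\newcommand{\LEM}{\mathsf{LEM}}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\Comp}{\mathsf{Comp}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\im}{im}

\title{Cellular Cohomology and Choice in Homotopy Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buchholtz and Hou (Favonia) proved in homotopy type theory that every ordinary cohomology theory agrees with cellular cohomology on finite CW complexes. We determine how far their theorem extends. It holds, naturally in all pointed maps, for finite-dimensional complexes whose sets of cells satisfy the set-level axiom of choice. The bound on the dimension can be dropped for Eilenberg--Mac~Lane cohomology, and for all ordinary theories if countable choice holds. Conversely, the theorem for all CW complexes is equivalent to the axiom of choice, and the theorem for countable complexes is equivalent to excluded middle together with countable choice. Under excluded middle, the single case of infinite real projective space is already equivalent to countable choice, and it is therefore unprovable.
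\end{abstract}

\maketitle

\section{Introduction}

\emph{Homotopy type theory} (HoTT)~\cite{book} treats types as spaces, and its theorems hold in every Grothendieck $\infty$-topos~\cite{shulman19}. The price of this generality is that neither excluded middle nor the axiom of choice is available. When a classical theorem is carried over to HoTT, one must therefore find out whether it depends on these principles.

Cohomology is a good test. It can be specified by the Eilenberg--Steenrod axioms, or computed on a CW complex from the way the cells are attached. Classically the two descriptions agree on all CW complexes, by a theorem of Milnor~\cite{milnor}. In HoTT, Buchholtz and Hou (Favonia)~\cite[Theorem~7.1]{BH} proved that they agree on \emph{finite} complexes. They proposed two extensions. The first, which they expected to be routine, allows infinite dimension with finitely many cells in each dimension. The second allows countably many cells, perhaps with the help of countable choice.

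\smallskip

In this paper we prove both extensions under countable choice, and we find the exact logical strength of the unrestricted statement. Theorem~\ref{thm:main} compares the two kinds of cohomology on complexes whose cell sets satisfy the set-level axiom of choice. It needs neither decidable equality of cells nor a closure-finiteness assumption. For Eilenberg--Mac~Lane cohomology it covers every dimension without countable choice. Theorem~\ref{thm:strength} then shows that agreement for all ordinary theories is equivalent to
\begin{itemize}
\item excluded middle, for finite-dimensional complexes with finitely enumerable cell sets;
\item excluded middle and countable choice, for complexes with countable cell sets;
\item the axiom of choice, for all complexes.
\end{itemize}
Under excluded middle, Theorem~\ref{thm:single} shows that the hypotheses of Theorem~\ref{thm:main} are also sharp for individual complexes. In particular, the first proposed extension is \emph{not} provable: there is a model of HoTT in which an ordinary theory with trivial coefficients is nonzero on $\RP$.

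\smallskip

The positive part follows the classical plan (see~\cite{may,milnor}), and its first step is formalized in~\cite{BH} under hypotheses weaker than finiteness. Ljungstr\"om and Pujet~\cite{LP} have since developed cellular approximation and a functorial cellular homology in HoTT. To our knowledge, the comparison with arbitrary ordinary cohomology theories had not been taken beyond finite complexes.

The converse part has three sources. Blass~\cite{blass} discovered that the first cohomology of sets detects failures of choice, and Shulman~\cite{shulman13} brought this observation to HoTT. Niemiro~\cite{niemiro} recently showed in ZF that abelian coefficients suffice even for one fixed set. Finally, James and Whitehead~\cite{JW} found non-additive theories with zero coefficients. Our main new ingredient is the construction of two such theories that \emph{do} satisfy the wedge axiom of HoTT. One detects choice for families of arbitrary types, and the other detects infinite dimension.

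\section{Notation}

As in~\cite{BH}, we work in Martin-L\"of type theory with univalence and pushouts. Types, families and groups belong to a fixed universe. Existence means mere existence unless the object is constructed.

\subsection{Higher Inductive Types}

We write $X\pto Y$ for the type of pointed maps, $[X,Y]$ for its set truncation, $X_+$ for $X+\one$ pointed at the new point, and $Y/X$ for the cofiber of a map $X\to Y$. The suspension $\Sigma X$ is pointed at its north pole, so $\Sigma f$ is pointed even when $f$ is not. We put $\sph{n}=\Sigma^n\two$, and $\iota_a$ denotes the inclusion of the $a$th summand of a wedge.

We use the following standard facts. On pointed types, $\Sigma$ is left adjoint to $\Omega$ and preserves cofibers and wedges. The cofiber of $Y\to Y/X$ is $\Sigma X$, and the cofiber of the constant map $X\pto Y$ is $Y\vee\Sigma X$. Suspension raises connectivity by one. The $n$-connected maps are closed under pushout and sequential composition, and they are surjective on $\pi_{n+1}$.

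\subsection{Groups}

The free abelian group on a set $A$ is $\ZZ[A]$, with generators $[a]$ and augmentation $\epsilon:\ZZ[A]\to\ZZ$. We identify $\hom(\ZZ[A],G)$ with $G^A$. The Eilenberg--Mac~Lane types $K(G,n)$ are functorial in the abelian group $G$~\cite{LF}, and $K(G,1)$ is equivalent to the type of $G$-torsors. If $n\ge1$ and $W$ is pointed and $(n-1)$-connected, then $\pi_n$ induces an equivalence~\cite{BDR}
\begin{equation}\label{eq:EM}
(W\pto K(G,n))\simeq\hom(\pi_n(W),G).
\end{equation}

\subsection{Choice}

\begin{defi}
A type $I$ is a \emph{choice type} if it satisfies the set-level axiom of choice: for every family of types $B$ over $I$, the canonical map $\|\prod_i B_i\|_0\to\prod_i\|B_i\|_0$ is an equivalence. It is \emph{projective} if every family of merely inhabited types over $I$ merely has a section.
\end{defi}

A projective type is a choice type: one chooses representatives for surjectivity and paths for injectivity. Finite sets are projective. Projective types are closed under retracts, and choice types under binary sums.

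We write $\LEM$ for excluded middle, $\CC$ for the statement that $\NN$ is a choice type, and $\AC$ for the statement that every set is a choice type. We shall see that $\AC$ holds exactly when every set is projective.

A set $A$ is \emph{finitely enumerable} if some standard finite set surjects onto it, and \emph{countable} if $\NN$ surjects onto $A+\one$. Under $\LEM$, finitely enumerable sets are finite, and every inhabited countable set is a retract of $\NN$.

\section{CW Complexes}

A \emph{pointed CW complex} consists of sets of cells $A_n$ for $n:\NN$, a point of $A_0$, and attaching maps $\alpha_b:\sph{n}\to X_n$ for $b:A_{n+1}$. Here $X_0=A_0$, and $X_{n+1}$ is the pushout of
\[
X_n\xleftarrow{\ \alpha\ }A_{n+1}\times\sph{n}\longrightarrow A_{n+1}.
\]
Its underlying type is the sequential colimit $X$ of the $X_n$. The complex is \emph{finite-dimensional} if $A_n$ is empty for all large $n$. For a set $A$, we regard $A_+$ as a complex of dimension zero.

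It is convenient to filter $X_+$ instead of $X$. Put
\[
Y_{-1}=\one,\qquad Y_n=(X_n)_+,\qquad W_n=\bigvee_{A_n}\sph{n}.
\]

\begin{lem}\label{lem:cw}
Let $X$ be a pointed CW complex and let $n\ge0$.
\begin{enumerate}
\item There is a cofiber sequence $Y_{n-1}\to Y_n\xrightarrow{q_n}W_n$.
\item The connecting map $e_n:W_{n+1}\pto\Sigma Y_n$ satisfies $e_n\iota_b=\Sigma\alpha_b$.
\item The map $X_n\to X$ is $(n-1)$-connected, and $X/X_n$ is $n$-connected.
\item The type $X/X_n$ is a pointed CW complex with one $0$-cell and with the cells of $X$ of dimension greater than $n$. The type $\Sigma X$ is a pointed CW complex with two $0$-cells and with $A_k$ as its set of $(k+1)$-cells.
\end{enumerate}
\end{lem}

\begin{proof}
We have $Y_0\simeq W_0$. Pasting pushouts as in~\cite[Lemma~4.1]{BH} shows that $Y_{n+1}/Y_n$ is the pushout of $\one\leftarrow A_{n+1}\times\sph{n}\to A_{n+1}$, which is $W_{n+1}$. The connecting map is induced by the map from this span to $\one\leftarrow Y_n\to\one$ given by $\alpha$. This proves (1) and (2).

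The map $X_k\to X_{k+1}$ is a pushout of a map with fibers $\sph{k}$, so it is $(k-1)$-connected. Hence $X_n\to X$ and its pushout $\one\to X/X_n$ are $(n-1)$-connected, which gives (3). For (4), commute the defining colimits with the cofiber or with the suspension. In the latter case, use that $\Sigma(A\times\sph{k})\to\Sigma A$ is a pushout of $A\times\sph{k+1}\to A$.
\end{proof}

\section{Cellular Cohomology}\label{sec:cellular}

In~\cite{BH} the boundary of a cell is defined one coefficient at a time. This requires decidable equality of cells and a finiteness condition. We define all the coefficients at once.

\begin{lem}\label{lem:degree}
Let $A$ be any set, $n\ge1$ and $W=\bigvee_A\sph{n}$. For every abelian group $G$, evaluation at the classes $\iota_a$ is a bijection $\hom(\pi_n(W),G)\to G^A$.
\end{lem}

\begin{proof}
The type $W$ is $(n-1)$-connected. By~\eqref{eq:EM},
\[
\hom(\pi_n(W),G)\simeq(W\pto K(G,n))\simeq\prod_{a:A}\Omega^nK(G,n)\simeq G^A.\qedhere
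\]
\end{proof}

Let $\deg:\pi_n(W)\to\ZZ[A]$ be the homomorphism with $\deg(\iota_a)=[a]$. The maps $\Sigma\iota_a$ identify $\bigvee_{A_n}\sph{n+1}$ with $\Sigma W_n$, so we can define
\[
\partial_{n+1}:\ZZ[A_{n+1}]\to\ZZ[A_n],\qquad
\partial_{n+1}[b]=\deg\bigl(\Sigma(q_n\alpha_b)\bigr).
\]

For $n=0$ this is the difference of the endpoints of $b$, so $\epsilon\partial_1=0$. Suppose that $n\ge1$ and that $A_n$ has decidable equality, and let $\mathrm{proj}_a$ be the projection of the wedge onto its $a$th sphere. By Lemma~\ref{lem:degree}, the coefficient of $[a]$ in $\deg(g)$ is the degree of $\mathrm{proj}_a\circ g$. Degrees are invariant under suspension, so our boundary maps are those of~\cite{BH}. In particular, the coefficients used there automatically have finite support.

Lemma~\ref{lem:coboundary} below shows that $\partial\partial=0$. For $n\ge0$, the \emph{reduced cellular cohomology group} $\Hc^n(X;G)$ is the cohomology at $G^{A_n}$ of the cochain complex
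\[
G\xrightarrow{\ \epsilon^*\ }G^{A_0}\xrightarrow{\ \partial_1^*\ }G^{A_1}\xrightarrow{\ \partial_2^*\ }\cdots.
\]
For $n<0$ it is trivial. These groups are defined for all pointed CW complexes.

\section{Eilenberg--Steenrod Cohomology}

We use the axioms of~\cite[Section~6]{BH} unchanged. An \emph{ordinary theory} is a sequence of contravariant functors $h^n$, for $n:\ZZ$, from pointed types to abelian groups, subject to the following.
\begin{description}
\item[Suspension] There are natural isomorphisms $\sigma:h^n(Z)\cong h^{n+1}(\Sigma Z)$.
\item[Exactness] Each pointed map $U\pto V$ gives an exact sequence $h^n(V/U)\to h^n(V)\to h^n(U)$.
\item[Wedge] If $I$ is a choice type, then $h^n(\bigvee_{i:I}Z_i)\to\prod_{i:I}h^n(Z_i)$ is an isomorphism.
\item[Dimension] The group $h^n(\two)$ is trivial for $n\ne0$.
\end{description}
We call $G=h^0(\two)$ the \emph{coefficient group}, and we identify $h^n(\sph{n})$ with $G$ by means of $\sigma$. The basic example is $\EM^n(Z;G)=[Z,K(G,n)]$, taken to be trivial for $n<0$~\cite{cavallo,LM}.

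Three consequences of the axioms will be used.
\begin{itemize}
\item A cofiber sequence has a long exact sequence. Its connecting homomorphism may be taken to be $\sigma$ followed by pullback along $V/U\to\Sigma U$~\cite[Lemma~6.4]{BH}.
\item For $n\ge1$ and $c:h^n(Z)$, the function $g\mapsto g^*c$ is a homomorphism $\pi_n(Z)\to G$~\cite[Proposition~6.5]{BH}.
\item The pushout $P$ of a pointed span $U\leftarrow T\to V$ has an exact Mayer--Vietoris sequence~\cite{cavallo}
\[
\cdots\to h^{n-1}(T)\to h^n(P)\to h^n(U)\times h^n(V)\to h^n(T)\to\cdots,
\]
in which the map to $h^n(T)$ is the difference of the two restrictions.
\end{itemize}

For $w:h^n(\bigvee_A\sph{n})$, let $\overline{w}:G^A$ be the cochain $a\mapsto\iota_a^*w$. If $n\ge1$, then
\begin{equation}\label{eq:eval}
g^*w=\overline{w}(\deg g)\qquad\text{for all } g:\pi_n\Bigl(\bigvee_A\sph{n}\Bigr).
\end{equation}
Indeed, both sides are homomorphisms in $g$ and agree on each $\iota_a$, so Lemma~\ref{lem:degree} applies. For a CW complex, put
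\[
\gamma_n=e_n^*\sigma:h^n(Y_n)\to h^{n+1}(W_{n+1}),\qquad\delta_n=\gamma_nq_n^*.
\]

\begin{lem}\label{lem:coboundary}
For every pointed CW complex and every $w:h^n(W_n)$, we have $\overline{\delta_nw}=\overline{w}\circ\partial_{n+1}$. Moreover, $\partial_{n+1}\partial_{n+2}=0$.
\end{lem}

\begin{proof}
Naturality of $\sigma$ gives $\overline{\sigma w}=\overline{w}$. By Lemma~\ref{lem:cw}(2) and~\eqref{eq:eval},
\[
\iota_b^*\delta_nw=(\Sigma\alpha_b)^*(\Sigma q_n)^*\sigma w=(\Sigma(q_n\alpha_b))^*\sigma w=\overline{w}(\partial_{n+1}[b]).
\]
Exactness gives $q_{n+1}^*\gamma_n=0$, hence $\delta_{n+1}\delta_n=0$. Now take $h=\EM(-;\ZZ[A_n])$. The universal property of the wedge provides $w$ with $\overline{w}(a)=[a]$ for all $a$. For this $w$ we get $\partial_{n+1}\partial_{n+2}=\overline{\delta_{n+1}\delta_nw}=0$.
\end{proof}

We also need a special case of Milnor's exact sequence~\cite{milnor}.

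\begin{lem}\label{lem:milnor}
Assume $\CC$. Let $Z$ be the colimit of pointed maps $i_k:Z_k\pto Z_{k+1}$, each of which induces isomorphisms on $h^{n-1}$ and $h^n$. Then $h^n(Z)\to h^n(Z_0)$ is an isomorphism.
\end{lem}

\begin{proof}
Consider the span
\[
\bigvee_kZ_{2k}\longleftarrow\bigvee_kZ_k\longrightarrow\bigvee_kZ_{2k+1}.
\]
On the summand $Z_k$, one leg is the identity and the other is $i_k$, according to the parity of $k$. A pointed map out of the pushout is a sequence of pointed maps $f_k$ with pointed homotopies $f_k\sim f_{k+1}i_k$. So the pushout is $Z$.

By $\CC$ the wedge axiom applies to all three wedges. The Mayer--Vietoris sequence becomes
\[
\prod_kh^{n-1}(Z_k)\xrightarrow{D}\prod_kh^{n-1}(Z_k)\to h^n(Z)\to\prod_kh^n(Z_k)\xrightarrow{D}\prod_kh^n(Z_k),
\]
where $D(x)_k=(-1)^k(x_k-i_k^*x_{k+1})$. Since the $i_k^*$ are invertible, recursion on $k$ shows that the first $D$ is surjective, and that the kernel of the second projects isomorphically onto $h^n(Z_0)$.
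\end{proof}

\section{Equivalence of Two Cohomology Theories}

Our extension of the comparison theorem is as follows.

\begin{thm}\label{thm:main}
Let $h$ be an ordinary theory with coefficient group $G$, and let $X$ be a pointed CW complex whose cell sets are choice types. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $X$ is finite-dimensional;
\item[(b)] $\CC$;
\item[(c)] for each $r:\ZZ$ there is an $m$ such that $h^r$ vanishes on all $m$-connected pointed types.
\end{itemize}
Then there are canonical isomorphisms
\[
\Phi:h^n(X)\cong\Hc^n(X;G)\qquad(n:\ZZ).
\]
Condition \textup{(c)} holds for $\EM(-;G)$. The resulting isomorphisms $\theta:h^n(X)\cong\EM^n(X;G)$ commute with all pointed maps between complexes satisfying these hypotheses.
\end{thm}

We divide the proof into three lemmas, all under the hypotheses of the theorem. Let $U^n$ be the cohomology of the unaugmented complex $G^{A_0}\to G^{A_1}\to\cdots$, with $U^n=0$ for $n<0$.

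\begin{lem}[cohomology of the skeleta]\label{lem:skeleta}
For $m\ge\max(n+1,0)$, the restriction $h^n(Y_{m+1})\to h^n(Y_m)$ is an isomorphism, and $h^n(Y_m)\cong U^n$. For $n\ge0$, the latter isomorphism sends $c$ to the class of $\overline{w}$, where $w$ is any element with $q_n^*w=c|_{Y_n}$.
\end{lem}

\begin{lem}[passage to the colimit]\label{lem:colimit}
For $m\ge\max(n+1,0)$, the restriction $h^n(X_+)\to h^n(Y_m)$ is an isomorphism.
\end{lem}

\begin{lem}[naturality]\label{lem:natural}
If $f:X'\pto X$ is a pointed map between complexes satisfying the hypotheses, then $\theta f^*=f^*\theta$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first two lemmas give $h^n(X_+)\cong U^n$. The base point gives a cofiber sequence $\two\to X_+\to X$ whose first map has a retraction. Thus $h^n(X)$ is the kernel of $h^n(X_+)\to h^n(\two)$.

For $n\ne0$ this kernel is $U^n=\Hc^n(X;G)$. For $n=0$ it is the group of cocycles that vanish at the base point. That group maps isomorphically onto the cocycles modulo constants, which is $\Hc^0(X;G)$. This defines $\Phi$.

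Condition (c) holds for $\EM$ because $K(G,r)$ is $r$-truncated. We define $\theta$ to be $\Phi$ for $h$ followed by the inverse of $\Phi$ for $\EM$, and Lemma~\ref{lem:natural} completes the proof.
\end{proof}

\subsection{Cohomology of the Skeleta (Lemma~\ref{lem:skeleta})}

By the wedge, suspension and dimension axioms, $h^r(W_m)=0$ for $r\ne m$, and $w\mapsto\overline{w}$ is an isomorphism $h^m(W_m)\cong G^{A_m}$. Consider the exact sequences
\[
h^{r-1}(Y_{m-1})\to h^r(W_m)\to h^r(Y_m)\to h^r(Y_{m-1})\to h^{r+1}(W_m).
\]
Induction on $m$ gives $h^r(Y_m)=0$ for $r<0$ and for $r>m$. The restriction $h^r(Y_m)\to h^r(Y_{m-1})$ is an isomorphism unless $r\in\{m-1,m\}$. It remains to compute $h^n(Y_{n+1})$ for $n\ge0$.

Since $h^n(Y_{n-1})=0$, the map $q_n^*:h^n(W_n)\to h^n(Y_n)$ is surjective. Its kernel is trivial if $n=0$. Otherwise its kernel is $\im\gamma_{n-1}$, which equals $\im\delta_{n-1}$ because $q_{n-1}^*$ is surjective as well. Since $h^n(W_{n+1})=0$, the group $h^n(Y_{n+1})$ embeds in $h^n(Y_n)$ as the kernel of $\gamma_n$. Therefore
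\[
h^n(Y_{n+1})\cong\ker\delta_n/\im\delta_{n-1},
\]
where $\delta_{-1}=0$. Lemma~\ref{lem:coboundary} identifies this quotient with $U^n$, by the stated formula.\qed

\subsection{Passage to the Colimit (Lemma~\ref{lem:colimit})}

By Lemma~\ref{lem:skeleta}, it suffices to treat one large $m$. In case (a), $Y_m\simeq X_+$ for large $m$. In case (b), apply Lemma~\ref{lem:milnor} to $Y_m\to Y_{m+1}\to\cdots$; its hypothesis holds by Lemma~\ref{lem:skeleta} in degrees $n-1$ and $n$. In case (c), the cofiber $X_+/Y_m\simeq X/X_m$ is $m$-connected. For large $m$, both $h^n$ and $h^{n+1}$ vanish on it, and the long exact sequence gives the claim.\qed

\subsection{Naturality (Lemma~\ref{lem:natural})}

There is nothing to prove for $n<0$. For $n=0$, a point $x:X$ determines a pointed map $p_x:\two\pto X$, and $\theta c$ is the function $x\mapsto p_x^*c$. Indeed, the two agree on $A_0$, which surjects onto $X$. This description is natural.

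Let $n\ge1$ and $c:h^n(X)$, and represent $\Phi c$ by a cocycle $z:G^{A_n}$. Put $Z=X/X_{n-1}$. By Lemma~\ref{lem:cw}, this is an $(n-1)$-connected complex with $n$-skeleton $W_n$, and it satisfies the hypotheses of the theorem. Its cellular complex agrees with that of $X$ in degrees at least $n$, and $\Hc^n(Z;G)$ is the group of $n$-cocycles. So $z$ determines classes $\tilde c:h^n(Z)$ and $\tilde u:\EM^n(Z;G)$. The formula in Lemma~\ref{lem:skeleta} shows that they pull back to $c$ and $\theta c$ on $X$. Since $\pi_n(W_n)\to\pi_n(Z)$ is surjective, \eqref{eq:eval} gives
\begin{equation}\label{eq:spheres}
s^*\tilde c=s^*\tilde u\quad\text{in $G$, for every } s:\sph{n}\pto Z.
\end{equation}

We claim that the composite $Y'_k\to X'\to X\to Z$ is merely null for $k<n$. This is clear for $k=-1$. If it holds for $k-1$, then the map on $Y'_k$ factors through $W'_k$. Since $A'_k$ is a choice type, $[W'_k,Z]\cong\prod_{A'_k}\pi_k(Z)$, which is trivial. This proves the claim.

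Consequently $Y'_n\to Z$ merely factors as $gq'_n$ for some $g:W'_n\pto Z$. Then $\Phi(f^*c)$ is represented by the cochain $a\mapsto(g\iota_a)^*\tilde c$, and $\Phi(f^*\theta c)$ by the cochain $a\mapsto(g\iota_a)^*\tilde u$. These are equal by~\eqref{eq:spheres}, so $\theta f^*c=f^*\theta c$.\qed

\section{Equivalence with Choice Principles}

For a pointed CW complex $X$, let $\Comp(X)$ be the statement
\begin{center}
for every ordinary theory $h$ and every $n:\ZZ$,\\
the groups $h^n(X)$ and $\Hc^n(X;h^0(\two))$ are merely isomorphic.
\end{center}
It asks for neither a canonical map nor naturality. Even so, it determines the choice principles involved.

\begin{thm}\label{thm:strength}
Within each of the following items, the statements are equivalent.
\begin{enumerate}
\item $\LEM$; $\Comp(X)$ for all finite-dimensional $X$ with finitely enumerable cell sets.
\item $\LEM$ and $\CC$; $\Comp(X)$ for all $X$ with countable cell sets; $\Comp(X)$ for all $X$ with finitely enumerable cell sets.
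\item $\AC$; every set is projective; $\Comp(X)$ for all $X$; $\Comp(X)$ for all $X$ of dimension zero.
\end{enumerate}
\end{thm}

Under excluded middle we can treat one complex at a time.

\begin{thm}\label{thm:single}
Assume $\LEM$.
\begin{enumerate}
\item For a set $A$, $\Comp(A_+)$ holds if and only if $A$ is a choice type.
\item Let the cell sets of $X$ be choice types. Then $\Comp(X)$ holds if and only if either $\CC$ holds, or $\Sigma^jX$ is a pointed retract of $\Sigma^jX_m$ for some $j$ and $m$.
\end{enumerate}
\end{thm}

The type $\RP$ is a CW complex with one cell in each dimension~\cite{BR}, and $\EM^k(\RP;\ZZ/2)\cong\ZZ/2$ for all $k\ge1$~\cite{LM}.

\begin{cor}\label{cor:RP}
Assume $\LEM$. Let $X$ have finite cell sets, and let $\EM^k(X;G)$ be nontrivial for some $G$ and arbitrarily large $k$. Then $\Comp(X)$ is equivalent to $\CC$. This applies to $\RP$ and to $\bigvee_{k\ge1}\sph{k}$.
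\end{cor}

These results rest on four lemmas. The first two extract logical principles from Eilenberg--Mac~Lane cohomology. The last two supply theories that see more.

\begin{lem}[excluded middle]\label{lem:lem}
Let $p$ be a proposition. If $\EM^1((\Sigma p)_+;\ZZ[p])$ is trivial, then $p\vee\neg p$.
\end{lem}

\begin{lem}[choice for sets]\label{lem:blass}
Assume $\LEM$.
\begin{enumerate}
\item If $A$ is a set and $\EM^1(A_+;G)$ is trivial for all abelian $G$, then every family of merely inhabited \emph{sets} over $A$ merely has a section.
\item Every choice type is a projective set.
\end{enumerate}
\end{lem}

\begin{lem}[a theory that detects choice]\label{lem:exotic1}
Assume $\LEM$. Let $A$ be a set satisfying the conclusion of Lemma~\ref{lem:blass}(1), and let $B$ be a family of merely inhabited \emph{types} over $A$. There is an ordinary theory $h$ with trivial coefficients such that, if $h^0(A_+)$ is trivial, then $B$ merely has a section.
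\end{lem}

\begin{lem}[a theory that detects dimension]\label{lem:exotic2}
Assume $\LEM$ and $\neg\CC$, and let $X$ be a pointed CW complex. There is an ordinary theory $h$ with trivial coefficients such that, if $h^0(X)$ is trivial, then $\Sigma^jX$ is a pointed retract of $\Sigma^jX_m$ for some $j$ and $m$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
(1) If $A$ is a choice type, Theorem~\ref{thm:main}(a) applies. Conversely, assume $\Comp(A_+)$. There are no $1$-cells, so $\EM^1(A_+;G)$ is trivial for all $G$, and Lemma~\ref{lem:blass}(1) applies. Cellular cohomology with trivial coefficients is trivial, so $h^0(A_+)=0$ for each theory of Lemma~\ref{lem:exotic1}. Hence $A$ is projective.

(2) If $\CC$ holds, use Theorem~\ref{thm:main}(b). Suppose instead that $\Sigma^jX$ is a pointed retract of $K=\Sigma^jX_m$, and let $e:K\pto K$ be the associated idempotent. By Lemma~\ref{lem:cw}(4), $K$ is a finite-dimensional complex whose cell sets are choice types. The isomorphism $\theta$ for $K$ commutes with $e^*$, so it identifies the images of $e^*$ in the two theories. Thus $h^{n+j}(\Sigma^jX)\cong\EM^{n+j}(\Sigma^jX;G)$. The suspension axiom and Theorem~\ref{thm:main}(c) now give
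\[
h^n(X)\cong\EM^n(X;G)\cong\Hc^n(X;G).
\]

Conversely, assume $\Comp(X)$ and that there is no such retraction. Then Lemma~\ref{lem:exotic2} refutes $\neg\CC$. By Lemma~\ref{lem:blass}(2), $\CC$ is equivalent to the projectivity of $\NN$. Applying $\LEM$ to the existence of a section of each family over $\NN$, we conclude $\CC$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:RP}]
A retraction as in Theorem~\ref{thm:single}(2) embeds $\EM^k(X;G)$ in $\EM^k(X_m;G)$, which is trivial for $k>m$ by Theorem~\ref{thm:main}. So there is no such retraction. The wedge of spheres has one cell in each dimension and zero boundary maps, so it satisfies the hypothesis by Theorem~\ref{thm:main}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strength}]
(1) Under $\LEM$ the cell sets are finite, and Theorem~\ref{thm:main}(a) applies. Conversely, let $p$ be a proposition. The type $\Sigma p$ is a set~\cite[Lemma~10.1.13]{book} and a quotient of $\two$. Now $\Comp((\Sigma p)_+)$ gives the hypothesis of Lemma~\ref{lem:lem}.

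(2) Under $\LEM$ and $\CC$, the set $\NN$ is projective by Lemma~\ref{lem:blass}(2). So is every countable set, being empty or a retract of $\NN$. Hence Theorem~\ref{thm:main}(b) applies. Finitely enumerable sets are countable, so the second statement implies the third. The third implies $\LEM$ by (1), and then $\CC$ by Corollary~\ref{cor:RP}.

(3) Projectivity of all sets implies $\AC$, which implies $\Comp(X)$ for all $X$ by Theorem~\ref{thm:main}(b). The case of dimension zero implies $\LEM$, by the proof of (1). It then implies that every set is projective, by Theorem~\ref{thm:single}(1) and Lemma~\ref{lem:blass}(2).
\end{proof}

\subsection{Excluded Middle (Lemma~\ref{lem:lem})}

This is a cohomological form of Diaconescu's argument~\cite{diaconescu}. Define $f:\Sigma p\to K(\ZZ[p],1)$ by sending both poles to the base point, and the meridian at $u:p$ to the loop $[u]$. By hypothesis, $f$ is merely homotopic to the constant map. The values of such a homotopy at the poles are two elements of $\ZZ[p]$. Their difference $g$ satisfies $g=[u]$ for all $u:p$.

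The elements $x:\ZZ[p]$ satisfying $(x=0)\vee p$ form a subgroup that contains the generators. Hence $(g=0)\vee p$. If $g=0$, then any $u:p$ gives $0=\epsilon(g)=\epsilon[u]=1$, so $\neg p$.\qed

\subsection{Choice for Sets (Lemma~\ref{lem:blass})}

Part (1) is the type-theoretic form of a theorem of Niemiro~\cite[Theorem~3.1]{niemiro}, which builds on Blass~\cite{blass}. We include a short variant of the argument.

First, any family of torsors $T_a$ under abelian groups $G_a$, for $a:A$, merely has a section. To see this, put $G=\prod_aG_a$. As $A$ has decidable equality, each $G_a$ is canonically a retract of $G$. Pushing the $T_a$ forward gives a map $A\to K(G,1)$, which is merely the constant map at the trivial torsor. Applying the retractions trivializes all the $T_a$ at once.

For a merely inhabited set $S$, the set $E(S)=\{w:\ZZ[S]\mid\epsilon(w)=1\}$ is a torsor under $\ker\epsilon$. Given merely inhabited sets $B_a$, we can therefore choose $w_a:E(B_a)$ for all $a$. The support $F_a$ of $w_a$ is finite and nonempty. The finite product
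\[
\prod_{\emptyset\ne S\subseteq F_a}E(S)
\]
is again a torsor, so we can also choose $v_{a,S}:E(S)$ for all $a$ and all such $S$.

If $S$ has at least two elements, the coefficients of $v_{a,S}$ are not all equal, because they are integers with sum $1$. The points with the largest coefficient then form a nonempty proper subset of $S$. Starting from $F_a$ and repeating this step, we reach a singleton. This selects an element of each $B_a$ and proves (1).

For (2), let $I$ be a choice type, and let $I_p$ be the connected component of a point $p:I$. By $\LEM$ there is a retraction $r:I\to I_p$ that sends the other components to $p$. It is pointwise merely equal to the constant map at $p$. Since $I$ is a choice type, it is merely equal to that map. So every component of $I$ is contractible, and $I$ is a set.

Next, $\|I\to K(G,1)\|_0$ is trivial because $I$ is a choice type, so (1) applies to $I$. Given merely inhabited types $B_i$, we obtain an element of $\prod_i\|B_i\|_0$, and hence one of $\|\prod_iB_i\|_0$.\qed

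\subsection{A Theory That Detects Choice (Lemma~\ref{lem:exotic1})}

Both of our theories are directed colimits. Call a poset $D$ \emph{choice-directed} if every family in $D$ indexed by a choice type has an upper bound. Such a poset is directed.

\begin{lem}\label{lem:directed}
Assume $\LEM$, and let $D$ be choice-directed. Let $(F_d)_{d:D}$ be a directed system of contravariant functors from pointed types to abelian groups, each satisfying the exactness and wedge axioms. Then $\colim_dF_d$ satisfies these two axioms.
\end{lem}

\begin{proof}
Directed colimits of abelian groups preserve exactness. For the wedge axiom, we must show that
\[
\colim_d\prod_{i:I}F_d(Z_i)\longrightarrow\prod_{i:I}\colim_dF_d(Z_i)
\]
is bijective when $I$ is a choice type. By Lemma~\ref{lem:blass}(2), $I$ is projective. For surjectivity, choose a representative of each coordinate, at some stage $d_i$, and pass to an upper bound of the $d_i$. For injectivity, choose for each coordinate a stage at which it vanishes, and again pass to an upper bound.
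\end{proof}

Now let $A$ and $B$ be as in Lemma~\ref{lem:exotic1}. Let $D$ be the set of subsets $S:A\to\two$ over which $B$ merely has a section, ordered by inclusion. It contains all singletons.

We claim that $D$ is closed under unions indexed by a choice type $I$. Let $S$ be the union of sets $S_i:D$. As $I$ is projective, we can choose sections $s_i$ of $B$ over $S_i$. As $I$ is a set, the hypothesis on $A$ lets us choose for each $a\in S$ an index $i(a)$ with $a\in S_{i(a)}$; for $a\notin S$ we choose from $\one$. Then $a\mapsto s_{i(a)}(a)$ is a section over $S$. So $D$ is choice-directed and contains all finite subsets.

For $S\subseteq S'$, let $\ZZ[A\setminus S]\to\ZZ[A\setminus S']$ kill the generators in $S'$ and keep the others. Define
\[
h^n(Z)=\colim_{S:D}\EM^n(Z;\ZZ[A\setminus S]).
\]
The suspension isomorphisms of $\EM$ are natural in the coefficients, so they pass to the colimit. Exactness and the wedge axiom follow from Lemma~\ref{lem:directed}. The groups $h^n(\two)$ are trivial for $n\ne0$. So is $h^0(\two)$, because an element of $\ZZ[A\setminus S]$ dies once its finite support is added to $S$. Thus $h$ is an ordinary theory with trivial coefficients.

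The function $a\mapsto[a]$ is an element of $\EM^0(A_+;\ZZ[A])$. If $h^0(A_+)$ is trivial, this element dies at some stage $S:D$. That forces $S=A$, so $B$ merely has a section.\qed

\subsection{A Theory That Detects Dimension (Lemma~\ref{lem:exotic2})}

We first show that, under $\LEM$ and $\neg\CC$, the poset $\NN$ is choice-directed. Suppose that $I$ is a choice type and that $\mu:I\to\NN$ is unbounded. By Lemma~\ref{lem:blass}(2), $I$ is a projective set, so there is $f:I\to I$ with $\mu(f(i))>\mu(i)$ for all $i$. For any $i_0:I$, the map $k\mapsto f^k(i_0)$ is an injection $\NN\to I$. By $\LEM$ it has a retraction. Hence $\NN$ is projective, contradicting $\neg\CC$.

The theory will consist of stable maps into $X$ with all skeleta collapsed. For $m\ge0$ and $j\ge\max(2,-n)$, put
\[
F^n_{j,m}(Z)=\bigl[Z,\ \Omega^j\Sigma^{j+n}(X/X_m)\bigr].
\]
This is an abelian group, since $j\ge2$. The functor $F^n_{j,m}$ satisfies exactness by the universal property of cofibers. It satisfies the wedge axiom by the definition of a choice type.

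Let $t_0:V\pto\Omega\Sigma V$ be the unit of the adjunction, and put $t_{j+1}=\Omega t_j$. The natural maps $t_j:\Omega^jV\pto\Omega^{j+1}\Sigma V$ induce homomorphisms $F^n_{j,m}\to F^n_{j+1,m}$. The collapse maps $X/X_m\to X/X_{m+1}$ induce homomorphisms $F^n_{j,m}\to F^n_{j,m+1}$. These commute, by naturality of $t_j$. Define
\[
h^n(Z)=\colim_{j,m}F^n_{j,m}(Z).
\]

The indexing poset is isomorphic to $\NN\times\NN$, so it is choice-directed. Lemma~\ref{lem:directed} gives exactness and the wedge axiom. The adjunction gives natural isomorphisms
\[
F^{n+1}_{j,m}(\Sigma Z)\cong F^n_{j+1,m}(Z),
\]
which are homomorphisms by the Eckmann--Hilton argument. They respect the transition maps because $t_{j+1}=\Omega t_j$. In the colimit they give the suspension axiom. Finally, $\Sigma^{j+n}(X/X_m)$ is $(m+j+n)$-connected. So
\[
F^n_{j,m}(\two)=\pi_j\bigl(\Sigma^{j+n}(X/X_m)\bigr)
\]
is trivial as soon as $m+n\ge0$, and $h^n(\two)=0$ for every $n$. Thus $h$ is an ordinary theory with trivial coefficients.

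Let $\rho_m:X\pto X/X_m$ be the collapse map. The adjoints of the maps $\Sigma^j\rho_m$ form a compatible family in the groups $F^0_{j,m}(X)$, and so define one element of $h^0(X)$. If $h^0(X)$ is trivial, then $\Sigma^j\rho_m$ is merely null for some $j$ and $m$. The cofiber of $\rho_m$ is $\Sigma X_m$. Computing the cofiber of $\Sigma^j\rho_m$ in two ways gives
\[
\Sigma^{j+1}X_m\simeq\Sigma^j(X/X_m)\vee\Sigma^{j+1}X.
\]
Hence $\Sigma^{j+1}X$ is a pointed retract of $\Sigma^{j+1}X_m$.\qed

\subsection{Unprovability}

\begin{cor}
There is a model of HoTT with $\LEM$ in which some ordinary theory $h$ has $h^n(\two)=0$ for all $n$ and $h^0(\RP)\ne0$. In particular, $\Comp(\RP)$ is not provable in HoTT, even with $\LEM$.
\end{cor}

\begin{proof}
We use the topos-theoretic form of Fraenkel's classical model of countably many pairs. Let $\Gamma$ be the profinite group $\prod_{\NN}\ZZ/2$, and consider the $\infty$-topos of sheaves on the site of finite continuous $\Gamma$-sets. Like every Grothendieck $\infty$-topos, it interprets our type theory, given the usual inaccessible cardinals~\cite{shulman19,LS}. Its $0$-truncated objects are the continuous $\Gamma$-sets, which form a Boolean topos. The subobjects of any object correspond to those of its $0$-truncation, so $\LEM$ holds.

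Let $T_k$ be a two-element set on which $\Gamma$ acts freely through its $k$th coordinate. The map $\coprod_kT_k\to\NN$ is surjective. Its object of sections consists of the elements of $\prod_kT_k$ with open stabilizer in $\Gamma$, and there are none. So $\NN$ is not projective in the model, and $\neg\CC$ holds by Lemma~\ref{lem:blass}(2).

Now take the theory of Lemma~\ref{lem:exotic2} for $X=\RP$. The proof of Corollary~\ref{cor:RP} excludes the retraction, so $h^0(\RP)\ne0$.
\end{proof}

\section{Conclusion and Further Work}

The comparison theorem for all CW complexes is a form of the axiom of choice. Its two finiteness assumptions play different roles. The assumption on the cell sets matters already for Eilenberg--Mac~Lane cohomology. The assumption on the dimension matters only because the wedge axiom is restricted to choice types, and condition (c) of Theorem~\ref{thm:main} removes it without any choice principle.

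Buchholtz and Hou (Favonia) suggested reaching countable complexes by writing each stage as a sequential colimit~\cite[Section~9]{BH}. Our proof does not pass through their conjecture to that effect, and does not settle it.

Theorems~\ref{thm:main} and~\ref{thm:strength} have no logical hypotheses beyond those they state. Theorem~\ref{thm:single} and Corollary~\ref{cor:RP} assume excluded middle, and we do not know whether it can be removed. One obstacle is Lemma~\ref{lem:blass}(2), for which we have no constructive proof.

The proofs in this paper have not been mechanized. It would be natural to add them to the developments accompanying~\cite{BH} and~\cite{LP}.

\begin{thebibliography}{99}

\bibitem{blass}
A.~Blass.
Cohomology detects failures of the axiom of choice.
\emph{Trans. Amer. Math. Soc.} 279:257--269, 1983.

\bibitem{BDR}
U.~Buchholtz, F.~van Doorn and E.~Rijke.
Higher groups in homotopy type theory.
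In \emph{LICS 2018}.

\bibitem{BH}
U.~Buchholtz and K.-B.~Hou (Favonia).
Cellular cohomology in homotopy type theory.
\emph{Log. Methods Comput. Sci.} 16(2):7, 2020. arXiv:1802.02191.

\bibitem{BR}
U.~Buchholtz and E.~Rijke.
The real projective spaces in homotopy type theory.
In \emph{LICS 2017}.

\bibitem{cavallo}
E.~Cavallo.
\emph{Synthetic cohomology in homotopy type theory}.
Master's thesis, Carnegie Mellon University, 2015.

\bibitem{diaconescu}
R.~Diaconescu.
Axiom of choice and complementation.
\emph{Proc. Amer. Math. Soc.} 51:176--178, 1975.

\bibitem{JW}
I.~M.~James and J.~H.~C.~Whitehead.
Homology with zero coefficients.
\emph{Quart. J. Math. Oxford (2)} 9:317--320, 1958.

\bibitem{LF}
D.~R.~Licata and E.~Finster.
Eilenberg-MacLane spaces in homotopy type theory.
In \emph{CSL-LICS 2014}.

\bibitem{LM}
A.~Ljungstr\"om and A.~M\"ortberg.
Computational synthetic cohomology theory in homotopy type theory.
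arXiv:2401.16336, 2024.

\bibitem{LP}
A.~Ljungstr\"om and L.~Pujet.
Cellular methods in homotopy type theory.
In \emph{LICS 2026}, LIPIcs 380, article 66.

\bibitem{LS}
P.~L.~Lumsdaine and M.~Shulman.
Semantics of higher inductive types.
\emph{Math. Proc. Cambridge Philos. Soc.} 169:159--208, 2020.

\bibitem{may}
J.~P.~May.
\emph{A Concise Course in Algebraic Topology}.
University of Chicago Press, 1999.

\bibitem{milnor}
J.~Milnor.
On axiomatic homology theory.
\emph{Pacific J. Math.} 12:337--341, 1962.

\bibitem{niemiro}
M.~A.~Niemiro.
Nielsen-Schreier implies choice.
arXiv:2612.02977, 2026.

\bibitem{shulman13}
M.~Shulman.
Cohomology (Homotopy Type Theory blog), and Cohomology detects failures of classical mathematics (The $n$-Category Caf\'e). July 2013.

\bibitem{shulman19}
M.~Shulman.
All $(\infty,1)$-toposes have strict univalent universes.
arXiv:1904.07004, 2019.

\bibitem{book}
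The Univalent Foundations Program.
\emph{Homotopy Type Theory: Univalent Foundations of Mathematics}.
Institute for Advanced Study, 2013.

\end{thebibliography}
\end{document}
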